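# C\*-envelopes of universal semicrossed products and the exact range of Peters' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peters proved that the C\*-envelope of the semicrossed product of a continuous surjection is the crossed product of its inverse limit. We determine the C\*-envelope of the universal isometric semicrossed product for arbitrary unital endomorphic actions of cancellative abelian monoids, and more generally of Ore submonoids of amenable groups. Neither injectivity nor Nica covariance is assumed. We characterize the systems for which Peters' formula holds, which settles a dilation question of Davidson, Fuller and Kakariadis. For actions on compact spaces we also characterize nuclearity and exactness of the envelope. For example, the envelope for $z\mapsto z^2$, $z\mapsto z^3$ on the circle is not exact.

## 1. Introduction

Throughout, $G$ is a discrete amenable group with identity $e$, and $P\subseteq G$ is a submonoid with $G=P^{-1}P$. Every cancellative abelian monoid is an example. Let $A\ne0$ be a unital C\*-algebra, and let $(\alpha_s)_{s\in P}$ be unital \*-endomorphisms with $\alpha_e=\mathrm{id}$ and $\alpha_{st}=\alpha_t\alpha_s$.

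An *isometric pair* $(\pi,V)$ consists of a unital \*-representation of $A$ and a representation of $P$ by isometries such that
$$\pi(a)V_s=V_s\pi(\alpha_s(a)).$$
It is a *unitary pair* if every $V_s$ is unitary. The *semicrossed product* $\mathcal A$ is the closed span of the elements $v_sa$ in the universal C\*-algebra for isometric pairs. For $P=\mathbb Z_+$ this is Peters' algebra. For $P=\mathbb Z_+^2$, every covariant pair of contractions dilates to an isometric pair [So, DFK], so $\mathcal A$ is also the contractive semicrossed product.

### Previous results

Peters [Pe, Theorem 4] proved that
$$C^*_{\rm env}(\mathcal A)=C(\tilde X)\rtimes\mathbb Z$$
for one continuous surjection of a compact space $X$ with inverse limit $\tilde X$. Kakariadis and Katsoulis [KK] extended this to injective endomorphisms. Kakariadis [Ka] treated an arbitrary endomorphism, for which the envelope is a full corner of a crossed product.

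For larger monoids, the general results concern algebras defined by a restricted class of pairs.

* Duncan and Peters [DP] treated the Fock algebra of a surjective abelian action.
* Davidson, Fuller and Kakariadis [DFK] treated unitary pairs for abelian monoids, and Nica-covariant pairs for $\mathbb Z_+^n$. Humeniuk [Hu] extended the latter result to abelian lattice orders.
* Sehnem [Se], following Dor-On and Katsoulis [DoK] and others, computed the envelope of the Fock tensor algebra of a product system over any submonoid of a group.

For the universal algebra $\mathcal A$ and abelian $P$, the envelope is known when the $\alpha_s$ are automorphisms [DFK, Theorem 3.3.1]. The results of [DFK] on Ore monoids use the opposite covariance relation. For surjective maps, Duncan and Peters write of $\mathcal A$ that "there is little we can say about such algebras". The introduction of [DFK] says, in discussing $\mathbb Z_+^2$:

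> "Whether isometric covariant pairs dilate to unitary covariant pairs in the case of injective C\*-dynamical systems is unclear to us, and it remains an interesting open question."

In related settings, universal and Fock algebras are known to differ for rank 2 graphs [DPY], and free semigroup actions can have non-nuclear envelopes [DK].

### New results

Write $g\le h$ if $g^{-1}h\in P$. This preorder is left invariant, and any two elements have a common lower bound. Put ${\downarrow}F=\{g:g\le f\text{ for some }f\in F\}$. Down-sets are always nonempty.

A *flag* on a Hilbert space $K$ is a family of \*-homomorphisms $\rho_g:A\to\mathbb B(K)$, $g\in G$, not necessarily unital, with
$$\rho_g(a)\rho_h(b)=\rho_h(\alpha_{g^{-1}h}(a)b)\qquad(g\le h).\tag{1}$$
This is Humeniuk's relation for an automorphic dilation [Hu], without his Nica condition. Put $H_g=\rho_g(1)K$.

The flag is *saturated* if it has the following property. Whenever $h\in G$, $\sigma$ is a unital representation of $A$ on a Hilbert space $L$, and $T:L\to K$ is bounded with
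$$\rho_g(a)T=\rho_g(1)\,T\,\sigma(\alpha_{g^{-1}h}(a))\qquad(g\le h,\ a\in A),\tag{2}$$
we have $TL\subseteq H_h$.

Let $\mathcal B$ be the universal C\*-algebra generated by a flag $(\iota_g)$, with $G$-action $\beta_k\iota_g=\iota_{kg}$. Thus flags are the representations of $\mathcal B$. Let $\mathcal J$ be the intersection of the kernels of the saturated flags. Put $\partial\mathcal B=\mathcal B/\mathcal J$ and $p=\iota_e(1)$, and write $u_g$ for the canonical unitaries of a crossed product.

**Theorem A.** *The map $v_sa\mapsto u_s\iota_e(a)$ gives an isomorphism*
$$C^*_{\rm env}(\mathcal A)\cong p(\partial\mathcal B\rtimes G)p,$$
*and this corner is full. Moreover, $\mathcal J$ is the largest invariant ideal of $\mathcal B$ whose quotient map preserves the norm of every finite sum $\sum_g\iota_g(c_g)$ with $c_g\in M_n(A)_+$, $n\geq1$.*

In this generality $\partial\mathcal B$ is described by its representations. The next two theorems determine when it has a simpler form.

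For a down-set $D$, let $A_D$ be the universal unital C\*-algebra generated by unital \*-homomorphisms $j_g:A\to A_D$, $g\in D$, with $j_g=j_h\alpha_{g^{-1}h}$ for $g\le h$. Put $\tilde A=A_G$. For abelian $P$ this is the usual direct limit, and in Peters' setting it is $C(\tilde X)$. We say that *Peters' formula holds* if $v_sa\mapsto u_sj_e(a)$ identifies $C^*_{\rm env}(\mathcal A)$ with $\tilde A\rtimes G$.

**Theorem B.** *The following are equivalent.*

1. *Peters' formula holds.*
2. *Every isometric pair dilates to a unitary pair.*
3. *The natural map $A_{{\downarrow}F}\to\tilde A$ is injective for every nonempty finite $F\subseteq G$.*

*For $P=\mathbb Z_+^n$ with generators $\epsilon_1,\dots,\epsilon_n$, these conditions hold if and only if the map*
$$A_{{\downarrow}\{-\epsilon_i\,:\,i\in S\}}\to A,\qquad j_g(a)\mapsto\alpha_{-g}(a),\tag{3}$$
*is injective for every nonempty $S\subseteq\{1,\dots,n\}$. In particular, for two commuting injective endomorphisms they hold if and only if the natural map from the full amalgamated free product*
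$$\alpha_1(A)*_{\alpha_1\alpha_2(A)}\alpha_2(A)\longrightarrow A$$
*is injective.*

Now let $A=C(X)$ and $\alpha_s(a)=a\circ\varphi_s$, where $\varphi$ is an action of $P$ by continuous maps on a compact Hausdorff space. A *trajectory* is a map $\omega:D\to X$ on a down-set such that
$$\omega(g)=\varphi_{g^{-1}h}(\omega(h))\qquad(g\le h\in D).$$
The characters of $\mathcal B$ correspond exactly to trajectories: $\chi_\omega(\iota_g(a))$ is $a(\omega(g))$ for $g\in D$, and $0$ otherwise. Let $\partial\Omega$ be the closure, in the character space, of the set of trajectories with no proper extension.

Two trajectories are *compatible* if they agree on the intersection of their domains. An *$(m,n)$-crossing* consists of pairwise incompatible trajectories $\omega_1,\dots,\omega_m$ and pairwise incompatible trajectories $\eta_1,\dots,\eta_n$ such that every $\omega_i$ is compatible with every $\eta_j$.

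**Theorem C.** *Let $A=C(X)$.*

**(a)** *The algebra $\partial\mathcal B$ is commutative if and only if there is no $(2,2)$-crossing. In that case $C^*_{\rm env}(\mathcal A)\cong p(C_0(\partial\Omega)\rtimes G)p$.*

**(b)** *The following are equivalent: there is no $(3,2)$-crossing; every irreducible representation of $\partial\mathcal B$ has dimension at most $2$; $C^*_{\rm env}(\mathcal A)$ is nuclear; $C^*_{\rm env}(\mathcal A)$ is exact.*

**(c)** *If $P$ is abelian and all $\varphi_s$ are surjective, then Peters' formula holds if and only if there is no $(2,2)$-crossing.*

**Corollary D.** *For commuting continuous surjections $\varphi_1,\dots,\varphi_n$ of $X$, Peters' formula*
$$C^*_{\rm env}(\mathcal A)=C(\tilde X)\rtimes\mathbb Z^n$$
*holds if and only if, for each $x\in X$, there is at most one index $i$ with $|\varphi_i^{-1}(x)|>1$.*

*If $|\varphi_i^{-1}(x)|\ge3$ and $|\varphi_j^{-1}(x)|\ge2$ for some $x$ and some $i\ne j$, then the envelope is not exact.*

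Peters' theorem is the case $n=1$. The maps $z^2,z^3$ on the circle give a negative answer to the question quoted above, and Theorem B says exactly when the answer is positive.

### Standard facts

**(F1)** Every isometric representation $V$ of $P$ on $H$ extends to a unitary representation $U$ of $G$ on some $K\supseteq H$, meaning that $U_s|_H=V_s$ for $s\in P$ [La].

**(F2)** If $\mathcal A$ is embedded unitally and completely isometrically in a C\*-algebra $C$, then every isometric pair on $H$ is the compression of a unital representation $\Pi$ of $C$ [Ar]. A contraction whose compression to $H$ is isometric leaves $H$ invariant. Hence $H$ is invariant under each $\Pi(v_s)$ and, by considering unitaries of $A$, it reduces $\Pi(A)$.

**(F3)** Full and reduced crossed products by $G$ coincide and preserve nuclearity. Nuclearity passes to corners and implies exactness. Exactness passes to subalgebras and quotients. The full C\*-algebra of a discrete group containing $\mathbb F_2$ is not exact. See [BO].

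## 2. Flags and norms

Relation (1) says that, for $g\le h$, we have $H_h\subseteq H_g$ and $\rho_g(a)=\rho_h(\alpha_{g^{-1}h}(a))$ on $H_h$. Since $G$ is directed downwards, the projections $\iota_g(1)$ form an approximate unit of $\mathcal B$.

An isometric pair $(\pi,V)$ on $H$, with $U$ as in (F1), gives a flag
$$\rho_g(a)=U_g(\pi(a)\oplus0)U_g^*.\tag{4}$$
Indeed, $\rho_g(a)U_{gs}\xi=U_{gs}\pi(\alpha_s(a))\xi$ for $\xi\in H$.

A *weight* is a finitely supported family $c=(c_g)_{g\in G}$ in some $M_n(A)_+$. Write $\iota(c)=\sum\iota_g(c_g)$ and $\rho(c)=\sum\rho_g(c_g)$. Call an invariant ideal $J$ of $\mathcal B$ *admissible* if its quotient map preserves $\|\iota(c)\|$ for every weight $c$.

**Lemma 1.** *Let $J$ be an invariant ideal of $\mathcal B$. The corner $\mathcal E_J=p((\mathcal B/J)\rtimes G)p$ is full. It is generated by the range of the completely contractive homomorphism*
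$$\kappa_J:\mathcal A\to\mathcal E_J,\qquad v_sa\mapsto u_s\iota_e(a).$$
*This map is completely isometric if and only if $J$ is admissible.*

*Proof.* By (1),
$$\iota_e(a)u_sp=\iota_e(a)\iota_s(1)u_s=u_s\iota_e(\alpha_s(a)).$$
So $\iota_e$ and $(u_sp)_{s\in P}$ form an isometric pair in $\mathcal E_J$, which defines $\kappa_J$.

The products $u_{g_0}\iota_e(a_1)u_{g_1}\cdots\iota_e(a_m)u_{g_m}$ with $m\ge1$ span a dense subspace of the crossed product. This proves fullness. It also proves generation, because $pu_{s^{-1}t}p=(u_sp)^*(u_tp)$.

By (4), every isometric pair is the corner of a covariant representation of $(\mathcal B,\beta)$. Hence $\kappa_0$ is completely isometric.

Choose a flag $\rho$ on $K$ with kernel $J$. By amenability, the formulas
$$(\hat\rho(b)\xi)(g)=\rho(\beta_g(b))\xi(g),\qquad(U_k\xi)(g)=\xi(gk)\tag{5}$$
give a faithful representation of $(\mathcal B/J)\rtimes G$ on $\ell^2(G,K)$.

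Let $x=\sum v_sa_s$ be a finite sum with $a_s\in M_n(A)$, and put $a_g=0$ for $g\notin P$. In (5), the $(g,h)$ entry of $\kappa_J(x)$ is $\rho_h(a_{g^{-1}h})$. For finite $F\subseteq G$, the $F\times F$ submatrix $M_F$ therefore satisfies
$$M_FM_F^*=\sum_{h\in F}\rho_h(c^F_h),\qquad c_h^F=\big[a_{g^{-1}h}\,a_{k^{-1}h}^*\big]_{g,k\in F}\ge0.$$
Thus $\|\kappa_J(x)\|^2=\sup_F\|\rho(c^F)\|$. The weights $c^F$ do not depend on $J$. So if $J$ is admissible, then $\|\kappa_J(x)\|=\|\kappa_0(x)\|=\|x\|$.

Conversely, suppose that $\kappa_J$ is completely isometric, and let $c$ be a weight. After a translation we may assume that $c$ is supported in $P$. The row $x=[v_sc_s^{1/2}]_s$ satisfies $\kappa_J(x)\kappa_J(x)^*=\iota(c)$ modulo $J$, and likewise for the zero ideal. Hence $J$ is admissible. ∎

## 3. Proof of Theorem A

A flag $\rho'$ on $K'\supseteq K$ *extends* $\rho$ if $\rho'_g(a)\xi=\rho_g(a)\xi$ for all $g$, all $a$, and all $\xi\in H_g$. In that case $H_g\subseteq H'_g$ reduces $\rho'_g$, so $\rho'(c)\ge\rho(c)\oplus0$ for every weight $c$. The space $K$ need not reduce $\rho'$.

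**Lemma 2.** *A flag $\rho$ on $K$ is saturated if and only if $H'_h\ominus H_h\perp K$ for every extension $\rho'$ and every $h$.*

*Proof.* Suppose that $\rho$ is saturated and $\rho'$ extends it. Take $L=H'_h$ and $\sigma=\rho'_h|_L$, and let $T:L\to K$ be the restriction of the orthogonal projection onto $K$. For $g\le h$ and $\eta\in L$, both sides of (2) send $\eta$ to the projection of $\rho'_g(a)\eta$ onto $H_g$. Hence $TL\subseteq H_h$, which gives the required orthogonality.

Conversely, let $h,\sigma,T$ satisfy (2), scaled so that $\|T\|\le1$. Define an isometry
$$\Theta:L\to K\oplus L,\qquad\Theta\eta=(T\eta,(1-T^*T)^{1/2}\eta).$$
For $g\not\le h$ put $\rho'_g=\rho_g\oplus0$. For $g\le h$ put $H'_g=\overline{H_g+\Theta L}$ and
$$\rho'_g(a)(\xi+\Theta\eta)=\rho_g(a)\xi+\Theta\sigma(\alpha_{g^{-1}h}(a))\eta\qquad(\xi\in H_g,\ \eta\in L).$$
If $a$ is unitary, then (2) gives
$$\langle\Theta\sigma(\alpha_{g^{-1}h}(a))\eta,\rho_g(a)\xi\rangle=\langle\rho_g(a)T\eta,\rho_g(a)\xi\rangle=\langle\Theta\eta,\xi\rangle.$$
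So the formula preserves norms for unitary $a$. Since the unitaries span $A$, it defines a unital \*-representation on $H'_g$. Extend this by zero on the orthogonal complement.

For $g\le k$, the identity $\rho'_g(a)=\rho'_k(\alpha_{g^{-1}k}(a))$ holds on $H_k$, and it also holds on $\Theta L$ when $k\le h$. Thus $\rho'$ is a flag extending $\rho$. The hypothesis says that $H'_h$ projects into $H_h$ under the projection onto $K$. Since $\Theta L\subseteq H'_h$, we get $TL\subseteq H_h$. ∎

The next proof adapts the exhaustion argument for maximal dilations [DM].

**Lemma 3.** *Every flag has a saturated extension.*

*Proof.* A chain of extensions has a common extension: take the completed unions of the spaces $K$ and of the spaces $H_g$ with their representations.

For $\xi\in K$, the number $\|\rho_h(1)\xi\|$ cannot decrease under extension and is bounded by $\|\xi\|$. Call $\rho$ *stable at* $(h,\xi)$ if no extension increases it. Stability persists under extension.

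Given $(h,\xi)$, choose successive extensions so that the $m$-th comes within $1/m$ of the supremum of this number over all extensions of its predecessor. Their union is stable at $(h,\xi)$. Transfinite induction then gives an extension that is stable at every point of $G\times K$.

Repeat this construction countably many times and take the union, acting on $K_\infty$. The resulting flag is stable at $(h,\xi)$ for all $h$ and all $\xi$ in a dense subspace of $K_\infty$. In any further extension, each such $\xi$ is orthogonal to $H'_h\ominus H_h$. Lemma 2 shows that the flag is saturated. ∎

*Proof of Theorem A.* It follows directly from (2) that direct sums and translates of saturated flags are saturated. So $\mathcal J$ is invariant, and it is the kernel of a single saturated flag $\rho$. Saturated flags are nondegenerate, since any $T$ with range orthogonal to all $H_g$ satisfies (2).

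By Lemma 3, $\mathcal J$ is admissible. By Lemma 1, there is a canonical surjection $\Phi:\mathcal E_{\mathcal J}\to C^*_{\rm env}(\mathcal A)$. We show that it is injective.

The flag $\hat\rho=\bigoplus_g\rho\circ\beta_g$ of (5), acting on $\hat K=\ell^2(G,K)$, is saturated. The algebra $\mathcal E_{\mathcal J}$ acts faithfully on $H=\hat\rho(p)\hat K$. It gives there an isometric pair $(\pi,V)$ with $V_s=U_s|_H$. By nondegeneracy, the spaces $U_gH$ span a dense subspace of $\hat K$.

By (F2), there is a representation $\Pi$ of $C^*_{\rm env}(\mathcal A)$ on some $H'\supseteq H$ whose isometric pair $(\pi',V')$ restricts to $(\pi,V)$. Let $U'$ on $K'$ extend $V'$ as in (F1), and let $\rho'$ be the associated flag (4). If $g^{-1}h=s^{-1}t$ with $s,t\in P$, and $\xi,\eta\in H$, then
$$\langle U'_h\xi,U'_g\eta\rangle=\langle V_t\xi,V_s\eta\rangle=\langle U_h\xi,U_g\eta\rangle.$$
So $U_g\xi\mapsto U'_g\xi$ embeds $\hat K$ isometrically in $K'$. Under this embedding $\rho'$ extends $\hat\rho$.

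Lemma 2 now gives $H'\ominus H\perp\hat K$. Since $U'^*_sH\subseteq\hat K$, it follows that $V'_s(H'\ominus H)\perp H$. Thus $H$ reduces $\Pi$, and $\Pi(\Phi(x))|_H=x$ for every $x\in\mathcal E_{\mathcal J}$. Hence $\Phi$ is injective.

Finally, let $J$ be admissible. By Lemma 1 and the universal property of the envelope, the quotient map $\mathcal E_0\to\mathcal E_{\mathcal J}$ factors through $\mathcal E_J$. So $pJp\subseteq\mathcal J$. By invariance, $\iota_g(1)J\iota_g(1)\subseteq\mathcal J$ for every $g$, and therefore $J\subseteq\mathcal J$. ∎

## 4. Proof of Theorem B

### A finite reduction

For a nonempty finite set $F\subseteq G$, let $\mathcal L_F$ be the family of all intersections of one or more of the sets ${\downarrow}f$, $f\in F$. Given a flag $\rho$ and $E\in\mathcal L_F$, put
$$M_E=\overline{\operatorname{span}}\{H_f:f\in F,\ E\subseteq{\downarrow}f\}.$$
For $g\in E$, this subspace lies in $H_g$ and reduces $\rho_g$. Hence
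$$\sigma_E(j_g(a))=\rho_g(a)|_{M_E}\qquad(g\in E)\tag{6}$$
defines a unital representation of $A_E$ on $M_E$. Note that $M_{E'}\subseteq M_E$ when $E\subseteq E'$, and that $M_{{\downarrow}f}=H_f$ for $f\in F$.

We also need a version of the usual back-and-forth argument for amalgamated free products; compare [ADEL].

**Lemma 4.** *Let $C\subseteq C_1$ and $C\subseteq C_2$ be unital inclusions of C\*-algebras. Let $\pi_1$ be a unital representation of $C_1$ on $K$. Let $\pi_2$ be a unital representation of $C_2$ on a closed subspace $M\subseteq K$, with $\pi_1(c)|_M=\pi_2(c)$ for $c\in C$. Then $\pi_1$ and $\pi_2$ are subrepresentations of unital representations of $C_1$ and $C_2$ that act on a common space $K'\supseteq K$ and agree on $C$.*

*Proof.* A unital representation of a unital subalgebra is always a subrepresentation of the restriction of a unital representation of the larger algebra.

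Extend the representation of $C$ on $L_0=K\ominus M$ in this way to a representation of $C_2$ on $L_0\oplus L_1$. Extend the resulting representation of $C$ on $L_1$ to a representation of $C_1$ on $L_1\oplus L_2$, and continue alternately. Then $C_1$ and $C_2$ act, respectively, through the two decompositions
$$K'=(M\oplus L_0)\oplus(L_1\oplus L_2)\oplus\cdots=M\oplus(L_0\oplus L_1)\oplus(L_2\oplus L_3)\oplus\cdots.$$
They agree on $C$. ∎

For down-sets $D$ and $E$, every defining relation of $A_{D\cup E}$ lies within $D$ or within $E$. So $A_{D\cup E}$ is the pushout of $A_D\leftarrow A_{D\cap E}\to A_E$.

*Proof of Theorem B.* We have $\tilde A=\mathcal B/J_u$, where $J_u$ is generated by the differences $\iota_g(1)-\iota_h(1)$. A flag with all $H_g=K$ is saturated, so $\mathcal J\subseteq J_u$. By Lemma 1 and Theorem A,
$$\text{Peters' formula holds}\iff J_u\text{ is admissible}\iff\mathcal J=J_u.\tag{7}$$

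**1 ⇔ 2.** The forward implication is (F2). Conversely, by (F1) and (4), a unitary pair comes from a representation of $\tilde A\rtimes G$. So condition 2 makes $\kappa_{J_u}$ completely isometric, and Lemma 1 and (7) apply.

**1 ⇒ 3.** Let $D$ be a down-set and $\sigma$ a faithful unital representation of $A_D$. Define a flag by $\rho_g=\sigma j_g$ for $g\in D$ and $\rho_g=0$ otherwise. By (7), a saturated extension of $\rho$ is a representation of $\tilde A$. Its composition with $A_D\to\tilde A$ contains $\sigma$, so this map is injective.

**3 ⇒ 1.** For any down-set $D$, the images of the algebras $A_{{\downarrow}F}$, with $F\subseteq D$ finite, have dense union in $A_D$. Hence $A_D\to\tilde A$ is isometric. It follows that $A_D\to A_{D'}$ is injective whenever $D\subseteq D'$.

Fix a flag $\rho$ and a weight $c$ supported on a nonempty finite set $F$. List $\mathcal L_F$ as $E_1,\dots,E_N$ so that $E_l\subseteq E_i$ implies $l\le i$. Put $D_i=E_1\cup\dots\cup E_i$. We construct unital representations $\Pi_i$ of $A_{D_i}$, on spaces containing $M_{E_1}$, such that
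$$\Pi_i(j_g(a))=\rho_g(a)\ \text{ on }M_{E_l}\qquad(l\le i,\ g\in E_l).\tag{8}$$

Take $\Pi_1=\sigma_{E_1}$. Suppose that $\Pi_{i-1}$ has been constructed. If $g\in D_{i-1}\cap E_i$, then $g\in E_l\cap E_i=E_m$ for some $m\le l<i$. Since $M_{E_i}\subseteq M_{E_m}$, equation (8) shows that $\Pi_{i-1}$ and $\sigma_{E_i}$ give the same action of $A_{D_{i-1}\cap E_i}$ on $M_{E_i}$. Lemma 4 and the pushout property produce $\Pi_i$.

In the end, $\Pi_Nj_f$ agrees with $\rho_f$ on $H_f$ for every $f\in F$. By positivity and condition 3,
$$\|\rho(c)\|\le\Big\|\sum_f\Pi_N(j_f(c_f))\Big\|\le\Big\|\sum_fj_f(c_f)\Big\|_{M_n(\tilde A)}.$$
So $J_u$ is admissible.

**The case $P=\mathbb Z_+^n$.** We have $A_{{\downarrow}g}\cong A$ for every $g$. Condition 3 therefore implies injectivity of the maps (3).

Conversely, suppose that these maps are injective. Taking $S$ to be a singleton shows that every $\alpha_s$ is injective. So each $A_{{\downarrow}g}$ embeds in the direct limit $\tilde A$.

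Translate $F$ into $\mathbb Z_+^n$, let $k$ be its coordinatewise maximum, and put $D={\downarrow}F$. We induct on the size of $[0,k]\setminus D$. If this set is empty, then $D={\downarrow}k$ and we are done. Otherwise take a minimal element $g$ of it and put $S=\{i:g_i>0\}$, which is nonempty. Then
$$D\cap{\downarrow}g={\downarrow}\{g-\epsilon_i:i\in S\}.$$
The inclusion $\supseteq$ follows from minimality. The inclusion $\subseteq$ holds because $0\le f\wedge g\ne g$ for every $f\in F$.

By (3), $A_{D\cap{\downarrow}g}$ embeds in $A_{{\downarrow}g}$. It therefore embeds in $\tilde A$, and hence in $A_D$. Lemma 4 with $M=0$ shows that $A_D$ embeds in $A_{D\cup{\downarrow}g}$, which embeds in $\tilde A$ by induction.

For $n=2$, the pushout property identifies the domain of (3) for $S=\{1,2\}$ with the stated amalgamated free product. ∎

## 5. Proof of Theorem C

In this section $A=C(X)$. Let $X_E$ be the compact space of trajectories with domain $E$. It is the character space of $A_E$. Write $[g,x]$ for the trajectory on ${\downarrow}g$ with value $x$ at $g$, and call such trajectories *principal*. The union of two compatible trajectories is a trajectory.

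A *configuration* on $K$ is a finite family of projections $q_w$, indexed by trajectories, such that $q_wq_{w'}=0$ whenever $w$ and $w'$ are incompatible. It defines a flag by
$$\rho^q_g(a)=\sum_{x\in X}a(x)r_{g,x},\qquad r_{g,x}=\bigvee\{q_w:g\in\operatorname{dom}w,\ w(g)=x\}.\tag{9}$$
Indeed, the projections $r_{g,x}$ are mutually orthogonal for fixed $g$, and $r_{h,x}\le r_{g,\varphi_{g^{-1}h}(x)}$ for $g\le h$.

### 5.1. Without crossings, small flags determine the norm

In this subsection we assume one of the following:

* $d=1$ and there is no $(2,2)$-crossing;
* $d=2$ and there is no $(3,2)$-crossing.

**Lemma 5.** *Let $\mathcal L$ be a finite family of down-sets closed under pairwise intersection. For $E\in\mathcal L$, let $Y_E\subseteq X_E$ be closed, and suppose that restriction maps $Y_{E'}$ into $Y_E$ when $E\subseteq E'$. Let $\sigma_E:C(Y_E)\to\mathbb B(K)$ be \*-homomorphisms with*
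$$\sigma_E(a)\sigma_{E'}(a')=\sigma_{E'}((a\circ\mathrm{res})a')\qquad(E\subseteq E').\tag{10}$$
*Put $Y=\bigsqcup_EY_E$. For $b\in M_n(\mathbb C)_+$ and continuous $\gamma:Y\to M_n(\mathbb C)_+$,*
$$\Big\|b\otimes1+\sum_E\sigma_E(\gamma|_{Y_E})\Big\|\le\sup_q\Big\|b\otimes1+\sum_w\gamma(w)\otimes q_w\Big\|,\tag{11}$$
*where $q$ runs over configurations on $\mathbb C^d$ indexed by finite subsets of $Y$.*

*Proof.* We induct on $|\mathcal L|$, the empty case being trivial.

*Reduction to one fibre.* By composing with irreducible representations, we may assume that the unital C\*-algebra generated by the ranges of the $\sigma_E$ acts irreducibly. Let $E_0$ be the least member of $\mathcal L$. By (10), the range of $\sigma_{E_0}$ is central, and hence consists of scalars.

If $\sigma_{E_0}=0$, then every $\sigma_E$ vanishes and (11) holds. Otherwise $\sigma_{E_0}$ is evaluation at a point $w_0$. By (10), each $\sigma_E$ then factors through restriction to the fibre over $w_0$. Replacing each $Y_E$ by this fibre, we may assume that $|Y_{E_0}|=1$.

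*Types.* Let $E_1,\dots,E_r$ be the minimal members of $\{E\in\mathcal L:|Y_E|\ge2\}$. The *type* of $E$, and of each trajectory in $Y_E$, is the set $\{i\geq1:E_i\subseteq E\}$. If $E$ has empty type, then $|Y_E|\le1$. The type of $E\cap E'$ is the intersection of the two types. Consequently:

> Trajectories in $Y$ with disjoint types are compatible.

There are finitely many trajectories of empty type, and each is compatible with all of $Y$. Let $b_0$ be $b$ plus the sum of $\gamma(w)$ over these trajectories. The positive operator on the left of (11) is dominated by
$$b_0\otimes1+\sum_{E\text{ of nonempty type}}\sigma_E(\gamma|_{Y_E}).\tag{12}$$
Any configuration indexed by trajectories of nonempty type can be enlarged by putting $q_w=1$ for all $w$ of empty type. So it suffices to bound (12) using such configurations and the constant $b_0$.

If $r\le1$, the sets of nonempty type are closed under intersection and do not include $E_0$. The induction hypothesis applies.

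*The case $r\ge2$.* Two points from each of $Y_{E_1}$ and $Y_{E_2}$ form a $(2,2)$-crossing, so $d=2$. If $r\ge3$, choose distinct $x,x'\in Y_{E_1}$, distinct $y,y'\in Y_{E_2}$ and distinct $z,z'\in Y_{E_3}$. Then
$$x\cup y,\quad x\cup y',\quad x'\qquad\text{and}\qquad z,\quad z'$$
form a $(3,2)$-crossing. Hence $r=2$.

No three trajectories of type $\{1\}$ are pairwise incompatible, since together with two points of $Y_{E_2}$ they would form a $(3,2)$-crossing. In particular, $Y_{E_1}=\{x_1,x_2\}$.

Let $W_i$ be the set of trajectories of type $\{1\}$ that extend $x_i$. Each $w\in W_i$ is compatible with every $w'\in Y$ that extends $x_i$. Otherwise their restrictions to the intersection of their domains, together with $x_{3-i}$, would be three pairwise incompatible trajectories of type $\{1\}$. It follows that $W_i$ has at most one member with any given domain, so it is finite.

In the same way, $Y_{E_2}=\{y_1,y_2\}$, and the sets $W'_j$ of trajectories of type $\{2\}$ extending $y_j$ have the corresponding properties. Put
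$$b_i=\sum_{w\in W_i}\gamma(w),\qquad b'_j=\sum_{w\in W'_j}\gamma(w),$$
$$R_1=\sigma_{E_1}(1_{\{x_1\}}),\quad R_2=1-R_1,\qquad S_1=\sigma_{E_2}(1_{\{y_1\}}),\quad S_2=1-S_1.$$

The sets of type $\{1,2\}$ form a smaller family $\mathcal L'$ that is closed under intersection. For $E\in\mathcal L'$, let $Y^{ij}_E$ be the clopen set of trajectories in $Y_E$ that extend both $x_i$ and $y_j$. Let $\sigma^{ij}_E$ be the restriction of $\sigma_E$ to $C(Y_E^{ij})$. By (10), it is supported on $K_{ij}=R_iK\cap S_jK$. Also by (10), the operator (12) is dominated by
$$Z=Z_0+\sum_{i,j}\sum_{E\in\mathcal L'}\sigma_E^{ij}(\gamma|_{Y_E^{ij}}),\qquad Z_0=b_0\otimes1+\sum_ib_i\otimes R_i+\sum_jb'_j\otimes S_j.$$
The four spaces $\mathbb C^n\otimes K_{ij}$ are mutually orthogonal and reduce $Z$.

On $\mathbb C^n\otimes K_{ij}$, apply the induction hypothesis to $(Y_E^{ij},\sigma_E^{ij})_{E\in\mathcal L'}$ with constant $b_0+b_i+b'_j$. Each configuration so obtained can be enlarged by putting $q_w=1$ on $W_i\cup W'_j$, by the compatibilities established above. This gives the required bound on that space.

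On the orthogonal complement of the four spaces, $Z=Z_0$. A unital C\*-algebra generated by two projections has only irreducible representations of dimension at most two [Ha]. So $\|Z_0\|$ is at most the supremum of the norms of the same expression with $R_1,S_1$ projections on $\mathbb C^2$. Each such choice gives a configuration, with $q_w=R_i$ on $W_i$ and $q_w=S_j$ on $W'_j$. This proves (11). ∎

**Proposition 6.** *For every weight $c$, $\|\iota(c)\|$ is the supremum of $\|\rho(c)\|$ over flags on $\mathbb C^d$. Every irreducible representation of $\partial\mathcal B$ has dimension at most $d$.*

*Proof.* Let $\rho$ be any flag, and let $c$ be supported on a nonempty finite set $F$. For $E\in\mathcal L_F$, the representation $\sigma_E$ in (6) has commutative range. Indeed, on each of the invariant subspaces $H_f$ that span $M_E$, it acts through $\rho_f(C(X))$.

Thus $\sigma_E$ factors through $C(X_E)$. Extended by zero on $M_E^\perp$, these representations satisfy (10). Apply Lemma 5 with $b=0$, $Y_E=X_E$ and
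$$\gamma(w)=\sum_{f\in F,\ {\downarrow}f=\operatorname{dom}w}c_f(w(f)).$$
The left side of (11) is $\|\rho(c)\|$. By (9), $\sum_w\gamma(w)\otimes q_w\le\rho^q(c)$. This proves the first assertion.

The intersection $J_d$ of the kernels of all flags on $\mathbb C^d$ is therefore an admissible ideal. By Theorem A, $\partial\mathcal B$ is a quotient of $\mathcal B/J_d$. The latter embeds in a product of copies of $M_d(\mathbb C)$, so its irreducible representations have dimension at most $d$. ∎

### 5.2. Crossings produce free products

**Lemma 7.** *Let $W_1,\dots,W_r$ be finite sets of principal trajectories, with $|W_i|=m_i\ge2$. Suppose that distinct members of the same set are incompatible, and that members of different sets are compatible. Then the full unital free product $\mathbb C^{m_1}*\cdots*\mathbb C^{m_r}$ is a quotient of a C\*-subalgebra of $p(\partial\mathcal B)p$.*

*Proof.* After a translation, each of the trajectories has the form $w=[g_w,x_w]$ with $g_w\in P$. Choose real $a_w\in C(X)$ with $a_w(x_w)=1$, and put $b_w=\iota_{g_w}(a_w)\in p\mathcal Bp$.

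If the supports are small enough, then $b_wb_{w'}=0$ for incompatible $w,w'$. To see this, choose $k$ with $w(k)\ne w'(k)$, and choose $a\in C(X)$ equal to $1$ near $w(k)$ and to $0$ near $w'(k)$. For small supports, (1) gives $b_w\iota_k(a)=b_w$ and $\iota_k(a)b_{w'}=0$.

Represent the free product faithfully and unitally on $K$. Label the minimal projections of its $i$-th factor as $q_w$, $w\in W_i$. They form a configuration. Let $\rho'$ be a saturated extension of $\rho^q$.

By (9), $\rho'(b_w)$ is the identity on $q_wK$. If $w'\ne w$ belongs to the same $W_i$, then $\rho'(b_w)$ vanishes on $q_{w'}K$, because $b_wb_{w'}=0$. Since $\sum_{w'\in W_i}q_{w'}=1$, the space $K$ reduces $\rho'(b_w)$, and the restriction is $q_w$. As $\rho'$ factors through $\partial\mathcal B$, the lemma follows. ∎

The next lemma uses nested neighbourhoods, as in the theory of comparability graphs of trees [Wo].

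**Lemma 8.** *Let $W$ be a set of principal trajectories that contains all principal restrictions of its members and contains no $(2,2)$-crossing. Every nonempty finite pairwise compatible set $Q\subseteq W$ has a member $v$ with the following property: any member of $W$ compatible with $v$ is compatible with all of $Q$.*

*Proof.* Let $N(v)$ be the set of members of $W$ compatible with $v$. It suffices to show that $N(v)$ and $N(w)$ are comparable under inclusion whenever $v$ and $w$ are compatible.

Suppose that $v'\in N(w)\setminus N(v)$ and $w'\in N(v)\setminus N(w)$. Choose $g,h$ with $v'(g)\ne v(g)$ and $w'(h)\ne w(h)$. On ${\downarrow}g\cap{\downarrow}h$ all four trajectories are defined, and there $v'=w=v=w'$. So the restrictions of $v,v'$ to ${\downarrow}g$ and of $w,w'$ to ${\downarrow}h$ form a $(2,2)$-crossing in $W$, a contradiction. ∎

### 5.3. Completion of the proof

**(a)** Given a $(2,2)$-crossing, restrict each pair to ${\downarrow}g$ for a point $g$ at which that pair differs. This gives a crossing of the form
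$$[g,x],\ [g,x'];\qquad[h,y],\ [h,y'].\tag{13}$$
By Lemma 7, $\partial\mathcal B$ is then noncommutative.

Suppose that there is no such crossing. By Proposition 6, $\|\iota(c)\|=\sup_\omega\|\chi_\omega(\iota(c))\|$ for every weight $c$. Extending $\omega$ can only increase $\chi_\omega(\iota(c))$. By Zorn's lemma, maximal trajectories therefore suffice in this supremum. So the kernel $J$ of the surjection $\mathcal B\to C_0(\partial\Omega)$ is admissible, and $J\subseteq\mathcal J$.

For the reverse inclusion, we show that $\chi_\omega$ is saturated when $\omega$ is maximal. Suppose that $T=\langle\,\cdot\,,\eta\rangle\ne0$ satisfies (2) for some $h$ and $\sigma$. Then
$$\sigma(a\circ\varphi_{g^{-1}h})\eta=a(\omega(g))\eta\qquad(g\le h,\ g\in\operatorname{dom}\omega,\ a\in C(X)).$$
Any $x$ in the support of the spectral measure of $\eta$ therefore makes $[h,x]$ compatible with $\omega$. By maximality, $h\in\operatorname{dom}\omega$. So $H_h=\mathbb C$ contains the range of $T$.

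Thus $\partial\mathcal B=C_0(\partial\Omega)$, and Theorem A gives the formula for the envelope.

**(b)** If there is no $(3,2)$-crossing, Proposition 6 bounds the dimensions of the irreducible representations of $\partial\mathcal B$ by $2$. Such an algebra is nuclear. By Theorem A and (F3), the envelope is then nuclear, and hence exact.

Now let $\omega_1,\omega_2,\omega_3;\eta_1,\eta_2$ be a $(3,2)$-crossing. By restriction we may assume that the $\eta_j$ are principal. Let $W$ be the set of principal restrictions of the $\omega_i$. Every member of $W$ is compatible with both $\eta_j$.

If $W$ contains a $(2,2)$-crossing, then Lemma 7 applies with sizes $(2,2,2)$.

Otherwise, for $i\ne j$, choose $g_{ij}=g_{ji}$ at which $\omega_i$ and $\omega_j$ differ, and put $v_{ij}=\omega_i|_{{\downarrow}g_{ij}}$. Let $v_i$ be the member of $\{v_{ij}:j\ne i\}$ given by Lemma 8. If $v_i$ were compatible with $v_j$, then $v_{ij}$ would be compatible with $v_j$, and hence with $v_{ji}$, which is false. So $v_1,v_2,v_3$ are pairwise incompatible, and Lemma 7 applies with sizes $(3,2)$.

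In either case, a subalgebra of the envelope has
$$C^*(\mathbb Z_2*\mathbb Z_2*\mathbb Z_2)\qquad\text{or}\qquad C^*(\mathbb Z_3*\mathbb Z_2)$$
as a quotient. Both groups contain $\mathbb F_2$, so the envelope is not exact by (F3).

**(c)** Here $\tilde A=C(\tilde X)$ with $\tilde X=X_G$. If Peters' formula holds, then $\partial\mathcal B=C(\tilde X)$ by (7). By (a), there is no $(2,2)$-crossing.

Conversely, suppose that there is no $(2,2)$-crossing. By (a) and (7), it suffices to show that every maximal trajectory $\omega$ has domain $G$.

Suppose that $h\notin\operatorname{dom}\omega$. Every $[h,x]$ then disagrees with $\omega$ at some point, and disagreement at a given point is an open condition on $x$. By compactness, there is a finite set $Q$ of principal restrictions of $\omega$ such that no $[h,x]$ is compatible with all of $Q$. By Lemma 8, applied to the set of all principal trajectories, some $[g,y]\in Q$ is incompatible with every $[h,x]$.

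Choose $k\ge g,h$. By surjectivity, $[g,y]$ extends to a trajectory on ${\downarrow}k$. Its restriction to ${\downarrow}h$ is compatible with $[g,y]$, a contradiction. ∎

## 6. Consequences and examples

*Proof of Corollary D.* For $s\in\mathbb Z_+^n$ put $Z_s=\{z:|\varphi_s^{-1}(z)|\ge2\}$.

If $s\wedge t=0$, then distinct $\varphi_s$-preimages $x_i$ and distinct $\varphi_t$-preimages $y_j$ of one point give a crossing $[s,x_i]$; $[t,y_j]$. By Theorem C, this proves both the necessity of the condition and the assertion about exactness.

For sufficiency, suppose that the sets $Z_{\epsilon_i}$ are pairwise disjoint. We claim that
$$Z_s\cap Z_t=Z_{s'}\cap Z_t=\emptyset\quad\Longrightarrow\quad Z_{s+s'}\cap Z_t=\emptyset.$$
Let $z\in Z_t$, and let $x$ be its unique $\varphi_s$-preimage. Choose distinct $y_1,y_2\in\varphi_t^{-1}(z)$ and points $w_i\in\varphi_s^{-1}(y_i)$. By commutativity, $\varphi_t(w_i)=x$ for $i=1,2$. So $x\in Z_t$, and $x$ has a unique $\varphi_{s'}$-preimage. This proves the claim.

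Applying the claim repeatedly in each variable gives $Z_s\cap Z_t=\emptyset$ whenever $s\wedge t=0$. But the common value at $g\wedge h$ of a crossing (13) would lie in $Z_{g-(g\wedge h)}\cap Z_{h-(g\wedge h)}$. Hence there is no $(2,2)$-crossing, and Theorem C(c) applies. ∎

In particular, the envelope for $z^2,z^3$ on the circle is not even Morita equivalent to a crossed product of a commutative C\*-algebra by an amenable group, since any such crossed product is nuclear.

**Corollary E.** *Let $P$ be a cancellative abelian monoid with group $G$. Peters' formula holds for every action of $P$ by continuous surjections of a compact Hausdorff space if and only if $G=P\cup(-P)$. Otherwise the shift action on $\{0,1,2\}^P$ has a non-exact envelope.*

*Proof.* In a crossing (13), $g$ and $h$ are incomparable. For if $g\le h$, then $[h,y]$ would take both values $x$ and $x'$ at $g$. So if $G=P\cup(-P)$, there is no $(2,2)$-crossing, and Theorem C(c) applies.

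Otherwise choose incomparable $g,h$. The shifts $(\varphi_sx)(t)=x(s+t)$ are surjective. Let $x_i\in\{0,1,2\}^P$ take the value $i$ at $0$ and vanish elsewhere. If $k\le g,h$, then neither $g-k$ nor $h-k$ is invertible in $P$. So all the trajectories $[g,x_i]$ and $[h,x_j]$ take the value $x_0$ at $k$. Hence $[g,x_0],[g,x_1],[g,x_2]$ and $[h,x_0],[h,x_1]$ form a $(3,2)$-crossing. ∎

**Example: the intermediate case of Theorem C occurs.** Let $T$ consist of two copies of $\mathbb Z\cup\{\pm\infty\}$ glued along $\{0,1,\dots,+\infty\}$, and let $\psi(k)=k+1$. Then $\psi$ is surjective but not injective, and all its powers are at most two-to-one. Let $\mathbb Z_+^2$ act on $T^2$ by $\psi\times\mathrm{id}$ and $\mathrm{id}\times\psi$. The point $(0,0)$ has two preimages under each map, so there is a $(2,2)$-crossing.

For any trajectory, the first coordinate of $\omega(m,n)$ depends only on $m$ and the second only on $n$. So every trajectory extends to $\mathbb Z^2$. At most four trajectories on $\mathbb Z^2$ take a prescribed value at a prescribed point. A $(3,2)$-crossing would give six pairwise incompatible trajectories $\omega_i\cup\eta_j$ that agree at a common point, which is impossible. Thus $\partial\mathcal B$ is noncommutative and the envelope is nuclear.

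**Example: the free shift.** Let $A$ be the full C\*-algebra of the free group on generators $x_t$, $t\in\mathbb Z_+^2$, and let $\alpha_s(x_t)=x_{s+t}$. The amalgamated free product in Theorem B is the full C\*-algebra of the subgroup generated by the $x_t$ with $t\ne0$, so it embeds in $A$. Peters' formula therefore holds for the free shift, although Corollary E shows that it fails for the ordinary shift.

## References

[ADEL] S. Armstrong, K. Dykema, R. Exel, H. Li, *On embeddings of full amalgamated free product C\*-algebras*, Proc. Amer. Math. Soc. 132 (2004).

[Ar] W. Arveson, *Subalgebras of C\*-algebras*, Acta Math. 123 (1969).

[BO] N. Brown, N. Ozawa, *C\*-algebras and finite-dimensional approximations*, Amer. Math. Soc., 2008.

[DFK] K. Davidson, A. Fuller, E. Kakariadis, *Semicrossed products of operator algebras by semigroups*, Mem. Amer. Math. Soc. 247 (2017); arXiv:1404.1906.

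[DK] K. Davidson, E. Katsoulis, *Operator algebras for multivariable dynamics*, Mem. Amer. Math. Soc. 209 (2011); arXiv:math/0701514.

[DPY] K. Davidson, S. Power, D. Yang, *Dilation theory for rank 2 graph algebras*, J. Operator Theory 63 (2010).

[DoK] A. Dor-On, E. Katsoulis, *Tensor algebras of product systems and their C\*-envelopes*, J. Funct. Anal. 278 (2020); arXiv:1801.07296.

[DM] M. Dritschel, S. McCullough, *Boundary representations for families of representations of operator algebras and spaces*, J. Operator Theory 53 (2005).

[DP] B. Duncan, J. Peters, *Operator algebras and representations from commuting semigroup actions*, arXiv:1008.2244.

[Ha] P. Halmos, *Two subspaces*, Trans. Amer. Math. Soc. 144 (1969).

[Hu] A. Humeniuk, *C\*-envelopes of semicrossed products by lattice ordered abelian semigroups*, J. Funct. Anal. 279 (2020); arXiv:2001.07294.

[Ka] E. Kakariadis, *Semicrossed products of C\*-algebras and their C\*-envelopes*, arXiv:1102.2252.

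[KK] E. Kakariadis, E. Katsoulis, *Semicrossed products of operator algebras and their C\*-envelopes*, J. Funct. Anal. 262 (2012); arXiv:1008.2374.

[La] M. Laca, *From endomorphisms to automorphisms and back: dilations and full corners*, J. London Math. Soc. 61 (2000).

[Pe] J. Peters, *The C\*-envelope of a semicrossed product and nest representations*, arXiv:math/0609533.

[Se] C. Sehnem, *C\*-envelopes of tensor algebras of product systems*, J. Funct. Anal. 283 (2022); arXiv:2110.08734.

[So] B. Solel, *Representations of product systems over semigroups and dilations of commuting CP maps*, J. Funct. Anal. 235 (2006).

[Wo] E. Wolk, *The comparability graph of a tree*, Proc. Amer. Math. Soc. 13 (1962).
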